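\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ip}[thm]{Inverse Problem}
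\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A Gelfand--Levitan theorem for disconjugate\\[0.2cm] differential operators of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We characterize the Weyl matrices of real disconjugate differential operators of order $n\ge3$ on the half-line. The coefficients may be distributions, their behavior at infinity is arbitrary, and self-adjointness is not assumed. Every Weyl matrix is generated by $(n-1)$ positive measures. Given measures arise in this way if and only if each of them, separately, satisfies one explicit condition of Gelfand--Levitan type. On a finite interval, we obtain a bijection between the operators and all systems of eigenvalues and weight numbers with the right signs and with $l_2$ remainders in their asymptotics. Solvability of the main equation of the inverse problem is not among the conditions. We prove it by counting sign changes.

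\vspace{0.5cm}

\section{Introduction} \label{sec:intr}

We study the equation
\begin{equation} \label{eqv}
\ell(y):=(-1)^n\Bigl(\frac{d}{dx}+v_n\Bigr)\cdots\Bigl(\frac{d}{dx}+v_1\Bigr)y=\la y,\qquad n\ge3,
\end{equation}
on $[0,\iy)$ and on $[0,1]$. The functions $v_j$ are real and square integrable on bounded intervals, and $v_1+\dots+v_n=0$. Such a vector $v=(v_j)_{j=1}^n$ is called a \textit{potential}. Put $y^{[0]}:=y$, $y^{[j]}:=-(y^{[j-1]})'-v_jy^{[j-1]}$, and $Y:=\col(y^{[0]},\dots,y^{[n-1]})$. Equation \eqref{eqv} is understood as the system
\begin{equation} \label{sys}
-Y'=(V(x)+J(\la))Y,\qquad V:=\diag\{v_1,\dots,v_n\},\quad J(\la):=\sum_{j=1}^{n-1}E_{j,j+1}+\la E_{n,1},
\end{equation}
where $E_{j,k}$ are the matrix units. Let $C(x,\la)$ be its fundamental matrix with $C(0,\la)=I_n$.

By P\'olya's theorem \cite{Pol22}, a real smooth expression $(-1)^ny^{(n)}+\sum_{k=0}^{n-2}p_ky^{(k)}$ has the form \eqref{eqv} exactly when it has \textit{property W}: its kernel has a real basis $y_1,\dots,y_n$ whose Wronskians $W(y_1,\dots,y_k)$, $k=\overline{1,n}$, never vanish. On a compact interval, this is equivalent to disconjugacy. The class \eqref{eqv} contains all the real expressions with distribution coefficients from \cite{MS16,MS19,Bond23} that have property W, whatever their singularity orders are (see Section~\ref{sec:ex}). It also contains more singular ones, since expanding \eqref{eqv} produces derivatives of $v$ up to order $n-1$. For $n=4$, it includes the Euler--Bernoulli beam equation.

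\subsection{Background}

Gelfand and Levitan \cite{GL51} described the spectral measures of Sturm--Liouville operators on the half-line with no assumption on the potential at infinity. Their conditions are explicit: the measure is positive, and a Fourier transform of its deviation from the free measure has a certain local regularity. For equation \eqref{eqv} with $n=2$, the corresponding theory is due to Krein \cite{Krein55} (see \cite{Den06}, and \cite{CM93} for a finite interval).

For $n>2$, the inverse problem theory was created by Leibenzon \cite{Leib66} and Yurko \cite{Yur92,Yur02}. Yurko introduced the Weyl matrix and reduced the inverse problem to a linear \textit{main equation}. His necessary and sufficient conditions concern sufficiently smooth coefficients, integrable at infinity, and they include the unique solvability of the main equation for every $x$ as a hypothesis. Bondarenko carried this theory over to distribution coefficients. In particular, uniqueness on the half-line was proved in \cite{Bond23}, where existence was proposed for future study, and a reconstruction procedure on a finite interval was given in \cite{Bond22}.

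The closest existence results are those of \cite{Bond24,Bond26}. There the solvability of the main equation is proved for formally self-adjoint expressions on a finite interval. The coefficient at $y^{(k)}$ belongs to $W_2^{k-1}$ or $W_2^k$, the spectra are assumed to be simple and separated, and the data have to be asymptotically close to those of a model operator. For more singular third-order expressions, existence is listed as an open problem in \cite{Bond25}. To the best of our knowledge, no explicit characterization was known for $n>2$ on the half-line, nor for a class of non-self-adjoint operators that is not a small perturbation of a given one.

\subsection{Main results}

For $k=\overline{1,n-1}$, put
$$
\Delta_k:=(-1)^k[0,\iy),\quad \Omega_k:=\mathbb R\setminus\Delta_k,\quad t_k(r):=(-1)^kr^n,\quad \theta_k:=\frac{\pi k}{n},\quad c_k:=\frac n\pi\sin\theta_k,
$$
and $\Delta_n:=\varnothing$. The $k$-th column of a matrix $M$ is denoted by $M_k$, and that of $I_n$ by $e_k$. A matrix is \textit{totally nonnegative} if all its minors are nonnegative.

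\begin{df} \label{def:N}
Let $\si=(\si_k)_{k=1}^{n-1}$ be positive Borel measures on $(0,\iy)$. Define the columns of the unit lower-triangular matrix $N=N_\si(\la)$ by
\begin{equation} \label{defN}
N_n:=e_n,\qquad N_k(\la):=e_k+\int_0^\iy\frac{\la}{\la-t_k(r)}\,N_{k+1}(t_k(r))\,d\si_k(r),\quad \la\notin\Delta_k,
\end{equation}
provided that the integrals converge absolutely. A \textit{Nikishin matrix} is a product $M=LN_\si$, where $L$ is a constant real unit lower-triangular matrix.
\end{df}

Given $M$, put $\Phi(x,\la):=C(x,\la)M(\la)$ and $w_k:=\Phi_1\wedge\dots\wedge\Phi_k$. The coordinate $w_{k,I}$ is the minor of $\Phi$ in the rows $I$ and the first $k$ columns. We will see that $w_k$ is analytic in $\la\in\mathbb C\setminus\Delta_k$. Since $v$ is arbitrary at infinity, the Weyl solutions cannot be selected by exponential estimates. We use a sign condition instead.

\begin{df} \label{def:W}
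A Nikishin matrix $M$ is a \textit{Weyl matrix} of a potential $v$ on the half-line if
\begin{equation} \label{pos}
w_{k,I}(x,\la)\ge0\quad\text{for all } I,\quad \la\in\Omega_k,\quad k=\overline{1,n-1},
\end{equation}
at every $x\ge0$. The measures $\si_k$ are then called \textit{spectral measures} of $v$.
\end{df}

\begin{thm} \label{thm:dir}
Every potential on the half-line has a Weyl matrix. If $\liminf\limits_{X\to\iy}\int_X^{X+1}|v|\,dx<\iy$, then it has only one.
\end{thm}

For expressions with integrable coefficients, this is the Weyl matrix of \cite{Yur92,Bond23} (Proposition~\ref{prop:same}). In general we do not claim that it is unique. The same happens in \cite{GL51}, where the limit circle case is allowed.

\begin{ip} \label{ip:main}
Given a Weyl matrix $M(\la)$, find $v$.
\end{ip}

Our main result gives necessary and sufficient conditions for the solvability of this problem.

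\begin{thm} \label{thm:main}
A Nikishin matrix $M=LN_\si$ is a Weyl matrix of some potential on the half-line if and only if $L$ is totally nonnegative and
\begin{equation} \label{GL}
\int_0^\iy e^{\ii tr}\bigl(d\si_k(r)-c_k\,dr\bigr)\in L_{2,loc}(\mathbb R),\qquad k=\overline{1,n-1},
\end{equation}
where the integral is the Fourier transform of a tempered distribution. The potential is unique. Any positive tempered measures satisfying \eqref{GL} generate a Nikishin matrix.
\end{thm}

Thus the $(n-1)$ spectral measures are independent of each other, and each of them is arbitrary on any bounded interval.

On $[0,1]$, let $\mathcal L_k$, $k=\overline{1,n-1}$, be the problem for \eqref{eqv} with the boundary conditions
\begin{equation} \label{bc}
y^{[j]}(0)=0,\quad j=\overline{0,k-1},\qquad y^{[j]}(1)=0,\quad j=\overline{k,n-1}.
\end{equation}
Here the Weyl matrix is the meromorphic unit lower-triangular matrix $M(\la)$ for which $C(1,\la)M(\la)$ is upper triangular.

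\begin{thm} \label{thm:fin}
For every potential on $[0,1]$, the Weyl matrix equals $N_\si$ with $\si_k=\sum_{l\ge1}\be_{l,k}\de_{r_{l,k}}$, where $t_k(r_{l,k})$ are the eigenvalues of $\mathcal L_k$. The mapping $v\mapsto\{r_{l,k},\be_{l,k}\}_{l\ge1,\,k=\overline{1,n-1}}$ is a bijection onto the set of all the sequences such that, for each $k$,
\begin{equation} \label{data}
0<r_{1,k}<r_{2,k}<\cdots,\quad \be_{l,k}>0,\quad \Bigl\{r_{l,k}-\frac{\pi(l-1/2)}{\sin\theta_k}\Bigr\}\in l_2,\quad \{\be_{l,k}-n\}\in l_2.
\end{equation}
\end{thm}

Several known ideas enter the proofs. The reality and simplicity of the eigenvalues belong to the oscillation theory of Gantmacher and Krein \cite{GK02}. Iterated Cauchy transforms such as \eqref{defN} were introduced by Nikishin \cite{Nik80}. They are known to occur for the discrete cubic string \cite{LS05,LMS19} and for higher-order recurrences with positive coefficients \cite{AKS09,DL13}. We use exterior powers as in \cite{BDT88}, and we write the main equation of the method of spectral mappings \cite{Yur02} in the $\db$-form of \cite{ZM85}.

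The central step is Lemma~\ref{lem:key}. It is modeled on the counting of sign changes that proves the normality of Nikishin systems \cite{DS94,FL11}. In our case, polynomials are replaced by entire functions, so the numbers of sign changes are infinite. We compare regularized numbers of zeros, and the count becomes exact because certain growth exponents turn out to be half-integers.

Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:dir}, we prove Theorem~\ref{thm:dir} and the necessity and uniqueness in Theorem~\ref{thm:main}. The main equation is derived in Section~\ref{sec:eq}. Sections~\ref{sec:half} and~\ref{sec:fin} treat the inverse problems on the half-line and on a finite interval. Examples are given in Section~\ref{sec:ex}.

\section{Preliminaries} \label{sec:prelim}

The letters $c$ and $K$ denote positive constants, $dA$ is the area measure, $\om:=e^{2\pi\ii/n}$, and $S:=\diag\{1,-1,1,\dots\}$. We use the following classical facts.

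\begin{itemize}
\item[(E)] The minimum modulus of a non-constant entire function of order less than $1/2$ tends to infinity along a sequence of circles. Hence an entire function of order less than $1/2$ that is polynomially bounded on a ray is a polynomial \cite{Lev64}.
\item[(T)] A unit lower-triangular matrix is totally nonnegative if, for each $k$, its $k\times k$ minors in the first $k$ columns are nonnegative. If $X$ is invertible and totally nonnegative, then so is $SX^{-1}S$, and $X=U\Gamma$, where $U$ is upper triangular and $\Gamma$ is unit lower triangular and totally nonnegative \cite{Ando87}.
\item[(H)] If $\re\al\ge0$, $\al\ne0$, then $g\mapsto\int_0^\iy g(r)e^{-\al xr}dr$ is bounded in $L_2(0,\iy)$. The Cauchy integral is bounded from $L_2$ on a line to $L_2$ on any line, with an absolute constant. Both facts follow from the Paley--Wiener, Riesz, and Carleson embedding theorems \cite{Gar81}.
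\end{itemize}

The mean value inequality for $\log|g|$ gives the next lemma.

\begin{lem} \label{lem:sub}
If $g$ is analytic and $|g(\la)|\le K(1+\de/|\im\la|)^q$ in the disk $|\la-\la_0|<\de$, then $|g(\la_0)|\le K_qK$, where $K_q$ depends only on $q$.
\end{lem}

\subsection{Nikishin matrices}

Let $M=LN_\si$ and $j>k$. By induction, $N_{j,k}$ is nonnegative on $\Omega_k$. There it increases with $|\la|$, tends to $0$ at zero, and is $O(|\la|)$ at infinity. Moreover,
\begin{equation} \label{estN}
|N_{j,k}(\la)|\le\frac{3|\la|}{\dist(\la,\Delta_k)}\,N_{j,k}\bigl((-1)^{k-1}|\la|\bigr).
\end{equation}
Hence $M(\la)\to L$ as $\la\to0$ along non-real rays. By Fubini's theorem, $\int_{|\la|<R}|M|\,dA$ is finite and grows polynomially in $R$.

Put $m_k:=M_{k+1,k}$ and $H_k:=M_k-m_kM_{k+1}$. By \eqref{defN}, $H_k$ is analytic across $\Delta_k\setminus\{0\}$, because the singular kernel is replaced by a difference quotient of $M_{k+1}$. In the sense of distributions,
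\begin{equation} \label{dbarM}
\db m_k=\mu_k,\qquad \db M_k=M_{k+1}\mu_k,\qquad d\mu_k(t):=\pi t\,d(\si_k\circ t_k^{-1})(t).
\end{equation}
The measure $\mu_k$ is carried by $\Delta_k\setminus\{0\}$ and has constant sign. In particular, $M$ determines $L$ and $\si$. Finally,
\begin{equation} \label{wH}
w_k(0,\la)=\dots\wedge H_{k-3}\wedge M_{k-2}\wedge H_{k-1}\wedge M_k,
\end{equation}
so $w_k$ is analytic in $\mathbb C\setminus\Delta_k$ and real on $\Omega_k$.

\subsection{Exterior powers}

Number the roots of $z^n=\la$ so that $\re z_1\ge\dots\ge\re z_n$, and put $s_k:=z_1+\dots+z_k$, $s_0=s_n=0$. Note that $\re z_k>\re z_{k+1}$ exactly for $\la\notin\Delta_k$. For $\la=\rho^n$ and any matrix $X$, put
$$
\Lambda(\rho):=\diag\{1,\rho,\dots,\rho^{n-1}\},\qquad \hat X:=\Lambda(\rho)^{-1}X\Lambda(\rho).
$$
Then $\hat J=\rho\Pi$, where $\Pi:=J(1)$ is unitary. So $\hat C$ is entire of exponential type in $\rho$. The vector $\hat w_k:=\hat\Phi_1\wedge\dots\wedge\hat\Phi_k$ has the coordinates $\rho^{-h(I)}w_{k,I}$, where $h(I):=\sum_{i\in I}i-k(k+1)/2$. Put $I_0:=\{1,\dots,k\}$ and $w_0:=1$. Since $\det C=1$, we have $|\hat w_n|=1$.

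\begin{lem} \label{lem:col}
For any unit lower-triangular $M$, $\la\neq0$, and $x\in[0,a]$,
$$
|\hat\Phi_k|\le Ke^{x\re s_{k-1}}|\hat w_k|,\qquad |e_k^T\hat\Phi^{-1}|\le Ke^{x\re s_k}|\hat w_{k-1}|,\qquad k=\overline{1,n},
$$
where $K$ depends only on $v|_{[0,a]}$. The first estimate also holds for the differences corresponding to two matrices $M$.
\end{lem}

\begin{proof}
By Gronwall's inequality, the norms of $(\hat C^{-1})^{\wedge k}$ and $\hat C^{\wedge(n-k)}$ are at most $Ke^{x\re s_k}$. Since $\hat C^{-1}\hat\Phi$ is unit lower triangular, $\pm\hat\Phi_k$ is the contraction of $\hat w_k$ with the first $k-1$ rows of $\hat C^{-1}$. By Cramer's rule, the entries of $e_k^T\hat\Phi^{-1}$ are, up to sign, the coordinates of $\hat w_{k-1}\wedge\hat\Phi_{k+1}\wedge\dots\wedge\hat\Phi_n=\hat w_{k-1}\wedge\hat C_{k+1}\wedge\dots\wedge\hat C_n$.
\end{proof}

\begin{lem} \label{lem:uniq}
Given a unit lower-triangular $M(\la)$, there is at most one potential on $[0,a]$ such that
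\begin{equation} \label{decay}
\hat w_k(x,\la)=O(e^{-x\re s_k}),\quad \la\to\pm\ii\iy,\quad x\in[0,a],\quad k=\overline{1,n-1}.
\end{equation}
\end{lem}

\begin{proof}
For two such potentials, put $X:=\hat C^{(1)}(\hat C^{(2)})^{-1}=\hat\Phi^{(1)}(\hat\Phi^{(2)})^{-1}$. This matrix is entire of exponential type in $\rho$. By Lemma~\ref{lem:col}, it is bounded on the $2n$ rays $\rho^n\in\ii\mathbb R$. By the Phragm\'en--Lindel\"of theorem, it does not depend on $\rho$. The equation $-X'=\rho[\Pi,X]+V^{(1)}X-XV^{(2)}$, $X(0)=I_n$, shows that $X$ is diagonal (take $\rho=0$) and commutes with $\Pi$. So $X$ is scalar. As $\det X=1$, we get $X=I_n$ and $V^{(1)}=V^{(2)}$.
\end{proof}

Fix $k\in\{1,\dots,n-1\}$. The variable $\ze:=((-1)^{k-1}\la)^{1/n}$ maps $\mathbb C\setminus\Delta_k$ onto the sector $\mathcal Z:=\{|\arg\ze|<\pi/n\}$ and $\Omega_k$ onto $(0,\iy)$. If $w$ is a wedge product of $k$ solutions of \eqref{sys}, then $\check w:=(\ze^{-h(I)}w_I)$ satisfies $|\check w|=|\hat w|$ and
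\begin{equation} \label{comp}
-\check w'=(V^{[k]}+\ze B)\check w,\qquad V^{[k]}:=\diag\Bigl\{\sum_{i\in I}v_i\Bigr\}.
\end{equation}
Here $B$ is the derivation induced by $J((-1)^{k-1})$. It moves one element of $I$ cyclically by one step down. Thus its entries are $0$ and $1$, and it is irreducible. Consequently, for $\la\in\Omega_k$ and $x<a$, the propagator of \eqref{comp} from $a$ to $x$ lies entrywise between the positive matrices
\begin{equation} \label{harn}
\exp\Bigl(\pm\int_x^a\sum_j|v_j|\,dt\Bigr)\,e^{(a-x)\ze B}.
\end{equation}
So \eqref{pos} at $a$ implies \eqref{pos} on $[0,a]$. For $\la=0$, the unscaled system for $w$ still has nonnegative off-diagonal coefficients. Hence $C(x,0)C(a,0)^{-1}$ is totally nonnegative. It is also upper triangular.

The matrix $B$ is normal, and the eigenvalues of $\ze B$ are the sums of $k$ distinct roots $z_j$. Its Perron eigenvalue is $b_k:=\sin\theta_k/\sin\theta_1$, and $s_k=b_k\ze$. Let $f$ be the positive unit eigenvector. The eigenvalues $\om^{\pm1}b_k$ have the eigenvectors $(\om^{\pm h(I)}f_I)$. Put $D:=b_k-B$. Every eigenvalue $\al$ of $D$ satisfies $\re(\ze\al)\ge0$ in $\overline{\mathcal Z}$. Moreover, $\re(\ze\al)\ge c|\ze|$ there, except for the three simple eigenvalues $0$ and $b_k(1-\om^{\pm1})$. For each of the last two, $\re(\ze\al)$ vanishes only on one boundary ray.

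Fix $a>0$. Let $E(x,\ze)$ be the propagator of \eqref{comp} from $a$ to $x\in[0,a]$, multiplied by $e^{-(a-x)s_k}$.

\begin{lem} \label{lem:E}
The remainder $\mathcal R:=E-e^{-(a-x)\ze D}$ tends to zero uniformly in $x$ as $\ze\to\iy$, $\dist(\ze,\mathcal Z)\le1$. The maxima of $|\mathcal R(0,re^{\pm\ii\pi/n})|$ over the rectangles $l\le\re r\le l+1$, $|\im r|\le1/2$, $l\in\mathbb N$, form an $l_2$-sequence.
\end{lem}

\begin{proof}
In this region, $e^{-t\ze D}$ is bounded for $t\in[0,a]$. The Volterra equation for $E$ and Gronwall's inequality give
$$
|\mathcal R(x)|\le|\mathcal R_1(x)|+K\int_0^a|v||\mathcal R_1|\,dt,\qquad \mathcal R_1(x):=\int_x^ae^{-(t-x)\ze D}V^{[k]}(t)e^{-(a-t)\ze D}dt.
$$
Use the basis of wedge products of the eigenvectors of $J((-1)^{k-1})$. In it, $D=\diag\{\al_i\}$, and $V^{[k]}$ has zero diagonal because $\sum v_j=0$.

If $\al_i\ne\al_j$, then the entry $(i,j)$ of $\mathcal R_1$ is a bounded factor times a Laplace transform of an $L_2$-function, taken from $x$ or from $a$. It tends to zero uniformly in $x$ by the Riemann--Lebesgue argument. By (H), its $L_2(dA)$-norm over the half-strips $\ze=re^{\pm\ii\pi/n}$, $\re r\ge0$, $|\im r|\le1$, is bounded in $x$. If $\al_i=\al_j$ and $i\ne j$, then the entry is at most $K(a-x)^{1/2}e^{-c(a-x)|\ze|}$ and has the same two properties. Hence $\mathcal R$ has them too. The last assertion follows from the mean value inequality.
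\end{proof}

\subsection{Zero potential and canonical products}

Denote by $g[z_1,\dots,z_k]$ the divided difference of $g(z)$. For $v=0$, put
\begin{equation} \label{free}
\Phi^0_k(x,\la):=\bigl(e^{-zx}\col(1,z,\dots,z^{n-1})\bigr)[z_1,\dots,z_k],\qquad M^0(\la):=\Phi^0(0,\la).
\end{equation}
The matrix $M^0$ is unit lower triangular, $M^0_{j,k}$ is a multiple of $\ze^{j-k}$, $m_k^0=s_k=b_k\ze$, and $\check w^0_k=e^{-xs_k}f/f_{I_0}$.

\begin{lem} \label{lem:prod}
Let $x>0$, $r_l>0$, and $xr_l\sin\theta_k=\pi(l-1/2+\de+o(1))$ as $l\to\iy$. Then $Q(\la):=\prod_{l\ge1}(1-\la/t_k(r_l))$ has order $1/n$ and finite type, and
$$
\log|Q(\la)|=x\re s_k-(\de+o(1))\log|\la|,\qquad \la\to\pm\ii\iy.
$$
\end{lem}

\begin{proof}
The counting function of $\{r_l\}$ is $\mathfrak n(r)=\pi^{-1}xr\sin\theta_k-\de+\eps(r)$, where $\eps$ is bounded and $\int_0^r\eps=o(r)$. We have
$$
\log|Q(\ii y)|=\int_0^\iy\mathfrak n(r)\frac{ny^2\,dr}{r(r^{2n}+y^2)}.
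$$
Up to $O(1)$, the first term of $\mathfrak n$ contributes $x|y|^{1/n}\sin\theta_k/(2\sin\frac{\pi}{2n})=x\re s_k$, and the second one contributes $-\de\log|y|$. Integration by parts shows that the third one gives $o(\log|y|)$.
\end{proof}

\section{Weyl matrices} \label{sec:dir}

Fix a potential $v$. Let $\mathcal M_a$ be the set of the Nikishin matrices satisfying \eqref{pos} at $x=a$. It depends only on $v|_{[0,a]}$ and decreases as $a$ grows. The Weyl matrices are the elements of $\bigcap_a\mathcal M_a$.

\begin{lem} \label{lem:Ma}
For non-real $\la$, the matrix $C(a,\la)^{-1}M^0(\la)$ is a product of a unit lower-triangular matrix $M^a(\la)$ and an upper-triangular one. We have $M^a=N_{\si^a}\in\mathcal M_a$, where $d\si^a_k/dr-c_k\in L_2(0,\iy)$ and $\si_k^a$ is absolutely continuous. The estimate \eqref{decay} holds for $M^a$.
\end{lem}

\begin{proof}
Put $\Psi(x,\la):=C(x,\la)C(a,\la)^{-1}M^0(\la)$ and $\psi_k:=\Psi_1\wedge\dots\wedge\Psi_k$, $x\in[0,a]$. Let $\tau_k$ and $\tau_k^*$ be the coordinates of $\psi_k$ with $I=I_0$ and $I=\{1,\dots,k-1,k+1\}$, and let $\tau_0=\tau_n=1$. The vector $\psi_k$ is entire in $\ze$ and positive on $\Omega_k$, and
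\begin{equation} \label{psi}
\check\psi_k(x)=e^{(a-x)s_k}(f+\mathcal R(x,\ze)f)/f_{I_0}.
\end{equation}

Mark by $\pm$ the values at $\ze=re^{\pm\ii\pi/n}$, $r>0$. The vectors $M_k^{0\pm}$ lie in the subspace represented by $w^0_{k+1}(0,t_k(r))$ and have the same first $k$ entries. Therefore
\begin{equation} \label{jump}
M_k^{0+}-M_k^{0-}=(m_k^{0+}-m_k^{0-})M^0_{k+1}.
\end{equation}
Thus $\Psi_k^+-\Psi_k^-=2\ii r\sin\theta_k\,\Psi_{k+1}$. Since $\psi_k^\pm=\psi_{k-1}\wedge\Psi_k^\pm$, Sylvester's determinant identity gives
\begin{equation} \label{syl}
\tau_k^{*+}\tau_k^--\tau_k^{*-}\tau_k^+=2\ii r\sin\theta_k\,\tau_{k-1}\tau_{k+1}.
\end{equation}
Here $\tau_{k\pm1}>0$, so $\tau_k^\pm\ne0$. Also, $\tau_k>0$ at $\ze=0$, and $\tau_k\ne0$ for large $\ze\in\overline{\mathcal Z}$ by \eqref{psi}, uniformly in $x$. By the argument principle, the number of zeros of $\tau_k(x,\cdot)$ in $\mathcal Z$ does not depend on $x$. Since $\tau_k(a,\cdot)=1$, there are none.

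Hence $M^a$ exists and $w_k^a(x)=\psi_k(x)/\tau_k(0)$. This gives \eqref{pos} and \eqref{decay} on $[0,a]$. For $j>k$, the entry $M^a_{j,k}$ is analytic on $\overline{\mathcal Z}$. It is $O(\ze)$ at zero and $O(\ze^{j-k})$ at infinity. So $M^a_{j,k}/\la$ is the Cauchy integral of its jump across $\Delta_k$. The relation \eqref{jump} holds for $M^a$ for the same reason as for $M^0$. This proves \eqref{defN} with
$$
\frac{d\si_k^a}{dr}=\frac{n}{2\pi\ii r}(m_k^{a+}-m_k^{a-})=c_k\,\frac{\tau_{k-1}\tau_{k+1}}{|\tau_k^+|^2}\bigg|_{x=0}>0.
$$
By \eqref{psi}, $(m_k^a-m_k^0)/\ze=O(|\mathcal R(0,\ze)|)$ for large $\ze$. Lemma~\ref{lem:E} yields the $L_2$ assertion.
\end{proof}

\begin{lem} \label{lem:comp}
Let $M=LN_\si\in\mathcal M_a$.
\begin{enumerate}
\item The matrix $L$ is totally nonnegative.
\item There exist $\ga>0$ depending only on $n$, and $K$, $\ze_0$ independent of $M$, such that
\begin{equation} \label{close}
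M_{j,k}\le K\ze^{j-k},\qquad |M_{j,k}-M^a_{j,k}|\le K\ze^{j-k}e^{-\ga a\ze},\qquad \ze\ge\ze_0,\quad j>k.
\end{equation}
\item Every sequence in $\mathcal M_a$ has a subsequence converging to an element of $\mathcal M_a$, with the $k$-th columns converging locally uniformly in $\mathbb C\setminus\Delta_k$.
\end{enumerate}
\end{lem}

\begin{proof}
1. As $\de\to+0$, we have $w_k(0,\de\la)\to L_1\wedge\dots\wedge L_k$ for non-real $\la$. By \eqref{estN}, Lemma~\ref{lem:sub}, and Vitali's theorem, the same is true on $\Omega_k$. Apply (T).

2. We have $E:=E(0,\ze)\to ff^T$ as $\ze\to+\iy$. So $(Eg)_{I_0}\ge c$ for large $\ze$ and all nonnegative unit vectors $g$. By Gronwall's inequality, $\|E^{\wedge2}\|\le Ke^{-\ga a\ze}$, where $\ga$ is the least real part of the non-zero eigenvalues of $D$ over all $k$. Now $M_{j,k}=\ze^{j-k}(Eg)_I/(Eg)_{I_0}$ with $I=\{1,\dots,k-1,j\}$ and $g=\check w_k(a)/|\check w_k(a)|$. The same formula holds for $M^a$ with another vector $g'$. The difference of the two quotients is at most $K|Eg\wedge Eg'|$.

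3. On $\Omega_k$, we have $M_{j,k}=\int_{[0,\iy)}\ze^n(\ze^n+r^n)^{-1}d\mu_{j,k}(r)$ with the positive measure $\mu_{j,k}:=L_{j,k}\de_0+M_{j,k+1}(t_k(\cdot))\si_k$. By \eqref{close}, $\mu_{j,k}([0,r])\le K(1+r)^{n-1}$ uniformly on $\mathcal M_a$. Choose a subsequence along which all the $\mu_{j,k}$ converge vaguely on $[0,\iy)$. The tails of the integrals are uniformly small, so the columns converge as stated. Define $L_{j,k}$ as the mass of the limit of $\mu_{j,k}$ at zero, and $\si_k$ as the restriction of the limit of $\mu_{k+1,k}$ to $(0,\iy)$. The formula for $\mu_{j,k}$ persists, so the limit matrix is $LN_\si$. Condition \eqref{pos} passes to the limit as in part~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
By Lemmas~\ref{lem:Ma} and~\ref{lem:comp}, a subsequence of $\{M^a\}_{a\in\mathbb N}$ converges to an element of every $\mathcal M_a$. Suppose that $\int|v|$ is bounded over infinitely many disjoint unit intervals, and fix $\la\in\Omega_k$. By \eqref{harn} and Birkhoff's theorem \cite{Birk57}, the backward propagators over these intervals map the nonnegative cone onto sets of uniformly bounded Hilbert diameter and contract the Hilbert metric by a fixed factor. The remaining propagators do not expand it. Hence \eqref{comp} has only one nonnegative solution on $[0,\iy)$, up to a factor. As $w_{k,I_0}(0,\la)=1$, this determines $M_k$ on $\Omega_k$.
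\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: necessity and uniqueness]
Let $M=LN_\si$ be a Weyl matrix. By Lemma~\ref{lem:comp}, $L$ is totally nonnegative and $\si_k((0,r])\le K(1+r)$. Put $\vartheta:=e^{\ii\pi/n}$. For $z>0$ and $r\ge0$, the residue theorem for $e^{-z\ze}\ze^n/(\ze^n-r^n)$ in $\mathcal Z$ gives
$$
re^{-zr}=\int_0^\iy\kappa(z,\ze)\frac{\ze^n\,d\ze}{\ze^n+r^n},\qquad \kappa(z,\ze):=\frac{n}{2\pi\ii}\bigl(\bar\vartheta e^{-z\bar\vartheta\ze}-\vartheta e^{-z\vartheta\ze}\bigr).
$$
Therefore the Laplace transform $F(z):=\int_0^\iy e^{-zr}d(\si_k-\si_k^a)$ satisfies
$$
-F'(z)=\int_0^\iy\kappa(z,\ze)(m_k-m_k^a)\,d\ze,\qquad z>0.
$$
By \eqref{close}, $F$ extends analytically to the disk $|z|<\ga a$. So the Fourier transform of $\si_k-\si_k^a$ is real analytic on $(-\ga a,\ga a)$. The Fourier transform of $\si_k^a-c_k\,dr$ belongs to $L_2(\mathbb R)$. Since $a$ is arbitrary, \eqref{GL} follows.

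By \eqref{estN}, $M_{j,k}-M^a_{j,k}=O(|\ze|^n)$ for $|\arg\ze|\le\frac{3\pi}{4n}$. Apply the Phragm\'en--Lindel\"of theorem in each half of this sector, using \eqref{close} and $\sin\frac{\pi}{4n}\ge\frac13\sin\frac{3\pi}{4n}$. We get $M-M^a=O(|\la|e^{-\ga a|\rho|/3})$ on the imaginary axis. Also, $\|\hat C(x)^{\wedge k}\|\le Ke^{nx|\rho|}$. For a given $x$, take $a>\max\{x,6nx/\ga\}$. Then \eqref{decay} for $M^a$ implies \eqref{decay} for $M$ at this $x$. By Lemma~\ref{lem:uniq}, $M$ determines $v$.
\end{proof}

\section{Main equation} \label{sec:eq}

Let $\mathcal B$ be the set of the Schwartz functions whose Fourier transforms have compact support. The Fourier transform of a tempered measure $\nu$ lies in $L_{2,loc}$ if and only if $\varphi*\nu\in L_2(\mathbb R)$ for all $\varphi\in\mathcal B$. Let $S_k$ be the sector $|\arg((-1)^k\la)|<\pi/4$ around $\Delta_k$, and $S_n:=\varnothing$. In $S_k$, we use the coordinate $r$ given by $\la=t_k(r)$, $|\arg r|<\frac{\pi}{4n}$.

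In this section, we fix $a>0$, a matrix $M=N_\si$, and a model matrix $\tilde M=N_{\tilde\si}$. Put $\tilde\Phi:=e^{-xJ(\la)}\tilde M$. We assume the following.

\begin{itemize}
\item[(A1)] The measures $\si_k$ and $\tilde\si_k$ are uniformly bounded on unit intervals, and their masses on $(0,r]$ are $c_kr+o(r)$. The Fourier transform of $\nu_k:=\si_k-\tilde\si_k$ lies in $L_{2,loc}$.
\item[(A2)] $|\hat{\tilde w}_k(x,\la)|\le Ke^{-x\re s_k}$ for $x\in[0,a]$ and large $\la\notin S_k$.
\end{itemize}

\subsection{Smoothing of the measures}

\begin{lem} \label{lem:sweep}
For every $A>0$ and $k=\overline{1,n-1}$, there exists $\xi_k\in L_{1,loc}(\mathbb C)$ such that
$$
\xi_k(\bar r)=\overline{\xi_k(r)},\qquad |\xi_k(r)|\le K(1+|\im r|^{-1})e^{-A|\im r|},\qquad \db\xi_k=\nu_k-\phi_k,
$$
where $\phi_k\in L_2(\mathbb C)$ is bounded, vanishes for $|\im r|>1$, and tends to zero at infinity.
\end{lem}

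\begin{proof}
Take a real even $\varphi\in\mathcal B$ whose Fourier transform $\mathcal F\varphi$ equals $1$ on $[-A,A]$. Put
$$
\kappa_0(r):=\frac1{\pi r}-\frac1\pi\int_{\mathbb R}\frac{\varphi(t)\,dt}{r-t}.
$$
For $\im r>0$, we have $\kappa_0(r)=\frac1{\pi\ii}\int_A^\iy(1-\mathcal F\varphi(t))e^{\ii tr}dt$. Integration by parts and symmetry give $|\kappa_0(r)|\le K|r|^{-1}(1+|r|)^{-1}e^{-A|\im r|}$. Also, $\db(\kappa_0*\nu_k)=\nu_k-g\,dt$, where $g:=\varphi*\nu_k$ and $dt$ is the length on $\mathbb R$. The function $g$ is entire of exponential type and belongs to $L_2(\mathbb R)$. Let $\mathbf 1$ be the indicator of the strip $|\im r|\le1$. Then
$$
\xi_k:=\kappa_0*\nu_k-\ii g(r)(\operatorname{sign}\im r-\im r)\mathbf 1,\qquad \phi_k:=\tfrac12 g\mathbf 1
$$
have the required properties.
\end{proof}

Take $A=2a+1$. Let $\chi_k$ be a smooth real even function of $\arg r$, supported in $S_k$ and equal to $1$ near $\Delta_k$. Put $\eta_k:=\frac{\pi r}{n}\chi_k\xi_k$ in $S_k$ and $\eta_k:=0$ elsewhere. By \eqref{defN}, $\db_rm_k=\frac{\pi r}n\si_k$ in $S_k$. Hence $q_k:=m_k-\tilde m_k-\eta_k$ satisfies
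\begin{equation} \label{dq}
\db_rq_k=\frac{\pi r}{n}\bigl(\chi_k\phi_k-\xi_k\db_r\chi_k\bigr).
\end{equation}
The right-hand side is locally bounded. So $q_k$ is continuous and belongs to $W^1_{p,loc}(S_k)$ for all $p<\iy$. Define
\begin{equation} \label{defG}
G:=M\Bigl(I_n-\sum_{k=1}^{n-1}\eta_kE_{k+1,k}\Bigr)\tilde M^{-1}.
\end{equation}

Consider one of the two sectors around the real half-axes. Let $\sum'$ be the sum over those $k$ for which it equals $S_k$. These $k$ have the same parity, so all the products of the corresponding $E_{k+1,k}$ vanish. We have $M=H(I_n+\sum'm_kE_{k+1,k})$, where $H$ is obtained from $M$ by replacing these columns $M_k$ by $H_k$. The matrix $H$ is analytic in the sector. Consequently,
\begin{equation} \label{dG}
G=H\Bigl(I_n+{\sum}'q_kE_{k+1,k}\Bigr)\tilde H^{-1},\qquad G^{-1}\db G={\sum}'\,\db q_k\,\tilde ME_{k+1,k}\tilde M^{-1}.
\end{equation}
Finally, multiply $G-I_n$ by a smooth real function of $|\la|$ that equals $0$ near zero and $1$ for large $|\la|$, and keep the notation $G$. Now $G$ is unit lower triangular and belongs to $W^1_{p,loc}(\mathbb C)$, $\db G$ is locally bounded, and \eqref{defG}, \eqref{dG} hold for large $|\la|$.

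Put
$$
\mathcal G(x,\rho):=\hat Ge^{x\rho\Pi},\qquad T(x,\rho):=\mathcal G^{-1}\db_\rho\mathcal G=e^{-x\rho\Pi}T(0,\rho)e^{x\rho\Pi}.
$$
For large $\rho$, we have $T=\sum'\rho^{-1}\db_\rho q_k\,\hat{\tilde\Phi}_{k+1}e_k^T\hat{\tilde\Phi}^{-1}$ in the sectors and $T=0$ outside them. In $S_k$, $\re(z_k-z_{k+1})=2|\im r|\sin\theta_k$. On the support of $\db\chi_k$, we have $|\im r|\ge c|r|$. So (A2), Lemma~\ref{lem:col}, and \eqref{dq} give
\begin{equation} \label{estT}
|T(x,\rho)|\le\phi(\rho)+Ke^{-c|\rho|},\qquad x\in[0,a].
\end{equation}
Here $\phi\in L_2(\mathbb C)$ is bounded, tends to zero at infinity, and is supported in the union $\mathcal S$ of the $2n$ half-strips of width $2$ around the rays $\rho^n\in\mathbb R$.

Our \textit{main equation} is
\begin{equation} \label{main}
P=I_n+\mathcal K_xP,\qquad (\mathcal K_xP)(\rho):=\frac1\pi\int_{\mathbb C}\frac{P(z)T(x,z)}{\rho-z}\,dA(z).
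\end{equation}
We seek $P-I_n$ in the space $C_0$ of the continuous functions vanishing at infinity. Let $\mathcal K_x^R$ be the same operator with integration over $|z|\le R$. It maps $L_\iy$ compactly into $C_0$ and depends analytically on $x$. By \eqref{estT} and the Cauchy--Schwarz inequality on $\mathcal S\cap\{|z-\rho|>1\}$, we have $\|\mathcal K_x-\mathcal K_x^R\|\to0$ as $R\to\iy$, uniformly in $x$. Thus $\mathcal K_x$ is compact and continuous in $x$.

By Liouville's theorem, \eqref{main} means that $P\mathcal G^{-1}$ is entire. Similarly, a row $y\in C_0$ lies in $\ker(1-\mathcal K_x)$ if and only if $y\mathcal G^{-1}$ is entire. Note the symmetries
\begin{equation} \label{sym}
\mathcal G(x,\om\rho)=\Lambda(\om)^{-1}\mathcal G(x,\rho)\Lambda(\om),\qquad \mathcal G(x,\bar\rho)=\overline{\mathcal G(x,\rho)}.
\end{equation}

\subsection{Degrees and solvability}

Let $\mathcal E_x$ be the space of the entire rows $p(\la)=(p_1,\dots,p_n)$ for which $y_p(\rho):=p(\rho^n)\Lambda(\rho)\mathcal G(x,\rho)$ is polynomially bounded. We call $p$ real if it is real on $\mathbb R$.

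\begin{lem} \label{lem:deg}
Let $p\in\mathcal E_x$, $p\ne0$. Then $|p(\la)|\le K\exp(K|\la|^{1/n})$. There exist an integer $d=:\deg p$ and a number $\varkappa\ne0$ such that
\begin{equation} \label{deg}
y_p(\rho)=\rho^d(\varkappa e_i^T+o(1)),\qquad \rho\to\iy,\qquad i-1\equiv d\pmod n.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{estN} and \eqref{defG}, $|G^{-1}|\le K|\la|^q(1+|\im\la|^{-1})^q$ for some $q$ and large $\la$. So the growth estimate follows from Lemma~\ref{lem:sub}.

For large $R$, the Neumann series solves $P_\iy=I_n+(\mathcal K_x-\mathcal K_x^R)P_\iy$. The matrix $P_\iy$ is invertible, tends to $I_n$ at infinity, and satisfies $\db P_\iy=P_\iy T$ for $|\rho|>R$. Since $\db y_p=y_pT$, the row $y_pP_\iy^{-1}$ is analytic and polynomially bounded there. Its leading Laurent term gives $y_p=\rho^d(g+o(1))$ with a constant row $g\ne0$. By \eqref{sym}, $y_p(\om\rho)=y_p(\rho)\Lambda(\om)$. Hence $g\Lambda(\om)=\om^dg$, which proves \eqref{deg}.
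\end{proof}

For large $\la\notin S_k$, we have $\eta_k=0$ and so $M_k=G\tilde M_k$. Therefore
\begin{equation} \label{pM}
p(\la)M_k(\la)=\rho^{1-k}y_p(\rho)\hat{\tilde\Phi}_k(x,\la).
\end{equation}

\begin{prop} \label{prop:solve}
Suppose that the following condition holds for every $x\in(0,a]$ and $j=\overline{0,n-1}$:
\begin{itemize}
\item[\rm(D)] if $p\in\mathcal E_x$ is real and non-zero and $p_1(0)=\dots=p_j(0)=0$, then $\deg p\ge j$.
\end{itemize}
Then \eqref{main} has a unique solution for each $x\in[0,a]$, and there is a potential on $[0,a]$ with $\hat C=P\mathcal G^{-1}$. The $(j+1)$-th row of $C(x,\cdot)$ belongs to $\mathcal E_x$ and has degree $j$. Moreover,
\begin{equation} \label{wP}
\hat w_k=P^{\wedge k}\hat{\tilde w}_k\quad\text{for large }\la\notin S_k.
\end{equation}
\end{prop}

\begin{proof}
\textsc{Step 1.} Consider $x=0$. By (A1), the measures $R^{-1}\si_k(R\,\cdot)$, $R\ge1$, have mass at most $K(1+r)$ on $(0,r]$ and converge vaguely to $c_k\,dr$. They generate the matrix $[R^{k-j}M_{j,k}(R^n\la)]$. By Lemma~\ref{lem:Ma} with $v=0$, the limit measures generate $M^0$. Induction on $j-k$ in \eqref{defN} shows that these entries are uniformly $O((1+\ze)^{j-k})$ on $\Omega_k$ and converge to $M^0_{j,k}$ locally uniformly outside $\Delta_k$. The same holds for $\tilde M$. Hence $\hat G\to I_n$ as $\la\to\pm\ii\iy$.

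By (E) and \eqref{deg}, for non-zero $p\in\mathcal E_0$ the row $p(\rho^n)\Lambda(\rho)$ is a polynomial with the leading term $\varkappa\rho^de_i^T$. If $p_1(0)=\dots=p_j(0)=0$, then it is divisible by $\rho^j$. So (D) holds at $x=0$ as well, and $d=j$ implies $p=\varkappa e_{j+1}^T$.

\smallskip

\textsc{Step 2.} By \eqref{sym}, $\ker(1-\mathcal K_x)$ is invariant under the mapping $y(\rho)\mapsto y(\om\rho)\Lambda(\om)^{-1}$, which has order $n$. If the kernel is non-trivial, then it contains $y\ne0$ such that $y(\om\rho)=\om^{-j}y(\rho)\Lambda(\om)$, $0\le j\le n-1$. Then $p:=\rho^jy\mathcal G^{-1}\Lambda(\rho)^{-1}$ depends only on $\la$. Since $p_i=O(\rho^{j-i+1})$ at zero and $j-i+1>-n$, the row $p$ is entire, and $p_1(0)=\dots=p_j(0)=0$. Also, $y_p=\rho^jy=o(\rho^j)$. The row $\overline{p(\bar\la)}$ has the same properties, so there is a non-zero real row with them. This contradicts (D).

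By the Fredholm alternative, $1-\mathcal K_x$ is invertible, and its inverse is bounded uniformly in $x\in[0,a]$. By uniqueness, $P$ has the symmetries \eqref{sym}. Define $C$ by $\hat C=P\mathcal G^{-1}$. As above, its $(j+1)$-th row belongs to $\mathcal E_x$, its first $j$ entries vanish at $\la=0$, and \eqref{deg} holds for it with $d=j$, $\varkappa=1$. By Step~1, $C(0,\la)=I_n$.

\smallskip

\textsc{Step 3.} For large $R$, the equation $P^R=I_n+\mathcal K_x^RP^R$ is uniquely solvable for all $x\in[0,a]$. Its solution is analytic in $x$, has the symmetries \eqref{sym}, and tends to $P$ uniformly as $R\to\iy$. We have
$$
P^R=I_n+\rho^{-1}P_1^R(x)+O(\rho^{-2}),\qquad P_1^R=\frac1\pi\int_{|\rho|\le R}P^RT\,dA.
$$
Put $V^R:=[P_1^R,\Pi]$. This matrix is real and traceless. By \eqref{sym} and $\Lambda(\om)^{-1}\Pi\Lambda(\om)=\om\Pi$, it commutes with $\Lambda(\om)$, so it is diagonal. Since $\partial_xT=-\rho[\Pi,T]$, the matrix $U:=\partial_xP^R+\rho[\Pi,P^R]+V^RP^R$ satisfies $\db U=UT\mathbf 1_{|\rho|\le R}$. It belongs to $C_0$, so $U=0$. Thus
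\begin{equation} \label{odeR}
-\partial_x\bigl(P^Re^{-x\rho\Pi}\bigr)=(V^R+\rho\Pi)P^Re^{-x\rho\Pi}.
\end{equation}

\smallskip

\textsc{Step 4.} We show that $V^R$ is bounded in $L_2(0,a)$. Write $P^RT=(P^R-I_n)T+T$. By (H), applied to the lines parallel to the axes of the half-strips, the area Cauchy integral is bounded in $L_2(\mathcal S)$. The Cauchy integral of a density $O(e^{-c|\rho|})$ is $O((1+|\rho|)^{-1})$. So \eqref{estT} shows that $P^R-I_n$ is bounded in $L_2(\mathcal S)$, uniformly in $x$ and $R$. Hence $\int|(P^R-I_n)T|\,dA\le K$.

For the term $T$, use a basis in which $\Pi=\diag\{\om^j\}$. The diagonal entries of $T$ do not contribute to the commutator $V^R$. An off-diagonal entry equals
$$
T_{i,j}(x,\rho)=T_{i,j}(0,\rho)e^{-x\rho\al}=T_{i,j}(a,\rho)e^{(a-x)\rho\al},\qquad \al:=\om^i-\om^j\ne0.
$$
On each half-strip, $\re(\rho\al)$ is bounded from below or from above. Use the first or the second expression accordingly. By (H) and \eqref{estT}, the integral over the part $|\rho|\le R$ of the half-strip is bounded in $L_2(0,a)$. The integral over the complement of $\mathcal S$ is uniformly bounded.

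Let $V$ be a weak limit point of $V^R$. It defines a potential. Passing to the limit in the integrated form of \eqref{odeR}, we see that $C$ solves \eqref{sys}. Finally, $\hat C\hat G\hat{\tilde M}=P\hat{\tilde\Phi}$. For large $\la\notin S_k$, the first $k$ columns of $G\tilde M$ and of $M$ have the same wedge product by \eqref{defG}. This gives \eqref{wP}.
\end{proof}

\section{Inverse problem on the half-line} \label{sec:half}

The next lemma proves (D). Its case $\kappa>0$ will give the sign condition \eqref{pos}.

\begin{lem} \label{lem:key}
Assume {\rm(A1)} and {\rm(A2)}. Let $x\in(0,a]$ be such that
\begin{equation} \label{A3}
\hat{\tilde\Phi}_k(x,\la)-\hat\Phi^0_k(x,\la)=o(e^{-x\re z_k}),\qquad \la\to\iy,\quad \la\notin S_k,\quad k=\overline{1,n}.
\end{equation}
Let $p\in\mathcal E_x$ be real and non-zero, and let $p_1(0)=\dots=p_j(0)=0$, $0\le j\le n-1$. Suppose that either $\kappa=0$, or $1\le\kappa\le n-1$ and $p(\la_0)$ annihilates the subspace represented by $w_\kappa(0,\la_0)$ for some $\la_0\in\Omega_\kappa$. Then $\deg p\ge j+\kappa$.
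\end{lem}

\begin{proof}
\textsc{Step 1.} Put $d:=\deg p$. Let $\epsilon_k:=1$ for $k\le\kappa$ and $\epsilon_k:=0$ for $k>\kappa$. Define
$$
u_k(\la):=(\la-\la_0)^{-\epsilon_k}p(\la)M_k(\la),\qquad k=\overline{1,n}.
$$
Let $k\le\kappa$. By \eqref{wH}, $pM_k$ vanishes at $\la_0$ if $\kappa-k$ is even, and $pH_k$ vanishes at $\la_0$ if $\kappa-k$ is odd. In the latter case, $u_k-m_ku_{k+1}$ is analytic at $\la_0$. Therefore each $u_k$ is locally integrable and analytic outside $\Delta_k$, and \eqref{dbarM} gives
\begin{equation} \label{du}
\db u_k=u_{k+1}\mu_k',\qquad k=\overline{1,n-1}.
\end{equation}
Here $\mu_k':=\mu_k$ for $k\ne\kappa$ and $\mu_\kappa':=\mu_\kappa/(t-\la_0)$. Each $\mu_k'$ has constant sign. If $k\le j$, then $p_k(0)=0$. In this case, \eqref{defN} shows that $u_k/\la$ is also locally integrable and $\db(u_k/\la)=u_{k+1}\mu_k'/t$, with no mass at zero.

By \eqref{pM}, \eqref{deg}, \eqref{A3}, and \eqref{free},
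\begin{equation} \label{asu}
pM_k=\varkappa\,(z^de^{-zx})[z_1,\dots,z_k]+o\bigl(|\rho|^{d-k+1}e^{-x\re z_k}\bigr),\qquad \la\notin S_k.
\end{equation}
On the imaginary axis, the term with $z_k$ dominates, so
\begin{equation} \label{uim}
|u_k(\la)|\asymp|\la|^{(d-k+1)/n-\epsilon_k}e^{-x\re z_k},\qquad \la\to\pm\ii\iy.
\end{equation}
In particular, $u_k\not\equiv0$.

\smallskip

\textsc{Step 2.} We claim that the zeros of $u_{k+1}$ on $\Delta_k\setminus\{0\}$ do not accumulate at zero. This is clear for the entire function $u_n$. Suppose that $u_{k+1}$ has constant sign on $\Delta_k\cap\{0<|t|<\de\}$. By \eqref{du},
$$
u_k(\la)=\frac1\pi\int_{|t|<\de}\frac{u_{k+1}(t)\,d\mu_k'(t)}{\la-t}+\tilde u(\la),
$$
where $\tilde u$ is analytic for $|\la|<\de$. If $\mu_k'$ vanishes on $|t|<\de/8$, then $u_k$ is analytic at zero. Otherwise, let $\la\in\Omega_k$, $|\la|<\de/8$. The $q$-th derivative of the integral has modulus at least $c\,q!\,(4/\de)^q$, while $|\tilde u^{(q)}|\le Kq!\,(2/\de)^q$. So $u_k^{(q)}\ne0$ on this interval for some $q$. By Rolle's theorem, $u_k$ has finitely many zeros there. Since $\Omega_k=\Delta_{k-1}\setminus\{0\}$ for $k\ge2$, the claim follows by induction.

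\smallskip

\textsc{Step 3.} Let $1\le k\le n-1$ and $\la=t_k(r)$, $|\im r|\le1$, $\re r\to+\iy$. The roots $z_1,\dots,z_{k+1}$ are $re^{\ii\theta_k}\om^{-l}$, $l=\overline{0,k}$, and
$$
\prod_{l=1}^k\bigl(e^{\ii\theta_k}-e^{\ii\theta_k}\om^{-l}\bigr)=\ii^ke^{\ii\theta_k(k-1)/2}\prod_{l=1}^k2\sin\theta_l.
$$
The terms with $l=0$ and $l=k$ dominate in \eqref{asu} for $pM_{k+1}$. Thus $pM_{k+1}$ is a non-zero constant times
$$
r^{d-k}e^{-xr\cos\theta_k}\Bigl(\cos\bigl(xr\sin\theta_k-d\theta_k+\tfrac{\pi k}2+\tfrac{k-1}2\theta_k\bigr)+o(1)\Bigr).
$$
Let $t_k(r_l)$, $0<r_1\le r_2\le\cdots$, be all the zeros of $u_{k+1}$ on $\Delta_k\setminus\{0\}$, counted with multiplicities. By Step~2, Rouch\'e's theorem, and the reality of $u_{k+1}$,
\begin{equation} \label{dek}
xr_l\sin\theta_k=\pi\bigl(l-\tfrac12+\de_k+o(1)\bigr),\qquad \de_k\equiv\frac{dk}n-\frac k2-\frac{k(k-1)}{2n}\pmod1.
\end{equation}
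Let $Q_k$ be the product of Lemma~\ref{lem:prod} for these zeros. Put $Q_0=Q_n:=1$, $\de_0=\de_n:=0$, and
$$
g_k:=u_kQ_k/Q_{k-1},\qquad k=\overline{1,n}.
$$
The function $g_k$ is analytic outside $\Delta_k$. For $k<n$, the measure $\db g_k=u_{k+1}Q_kQ_{k-1}^{-1}\mu_k'$ has constant sign, because $u_{k+1}Q_k$ does not change sign on $\Delta_k$ and $Q_{k-1}>0$ there. By \eqref{uim} and Lemma~\ref{lem:prod}, the exponential factors cancel:
\begin{equation} \label{gak}
|g_k(\la)|=|\la|^{\ga_k+o(1)},\quad \la\to\pm\ii\iy,\qquad \ga_k:=\frac{d-k+1}n-\epsilon_k-\de_k+\de_{k-1}.
\end{equation}
The congruence in \eqref{dek} also holds for $k=0$. It gives $\de_k-\de_{k-1}\equiv\frac{d-k+1}n-\frac12\pmod1$ for $k<n$. Hence
\begin{equation} \label{half}
\ga_k\in\tfrac12+\mathbb Z,\quad k=\overline{1,n-1},\qquad \sum_{k=1}^n\ga_k=d-\frac{n-1}2-\kappa.
\end{equation}

\smallskip

\textsc{Step 4.} We prove that $\ga_k\ge-1/2$ for $k<n$. Otherwise $\ga_k\le-3/2$ by \eqref{half}. Replacing $\la$ by $-\la$ if necessary, assume that $\Delta_k=[0,\iy)$. In the left half-plane, (E) applied to $Q_{k-1}$ gives $|g_k|\le K\exp(K|\la|^{1/n})$ on a sequence of expanding semicircles. By \eqref{gak} and the Phragm\'en--Lindel\"of theorem, $g_k=O(|\la|^{-5/4})$ there. So $\int_{\re\la=-1}g_k\,d\la=0$.

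In the right half-plane, $|Q_{k-1}|\ge1$, so $|g_k|\le K\exp(K|\la|^{1/n})|M_k|$ for large $\la$. Put $\psi_\eps(\la):=\exp(-\eps\sqrt{\la+2})$, $\eps>0$. Since $n\ge3$, the function $g_k\psi_\eps$ is area integrable over $\re\la>-1$. Stokes' formula with a radial cut-off, followed by monotone convergence, yields
$$
\Bigl|\int_{\Delta_k}\psi_\eps\,d(\db g_k)\Bigr|=\frac12\Bigl|\int_{\re\la=-1}\psi_\eps g_k\,d\la\Bigr|.
$$
The right-hand side tends to zero as $\eps\to0$. As $\db g_k$ has constant sign, $\db g_k=0$. So $g_k$ is entire, of order at most $1/n$ by Lemma~\ref{lem:sub}, and tends to zero on a ray. By (E), $g_k\equiv0$, a contradiction.

If $k\le j$, the same argument applies to $g_k/\la$ and gives $\ga_k\ge1/2$. Finally, $g_n$ is a non-zero entire function of order at most $1/n$, so $\ga_n\ge0$ by (E). Thus $\sum_k\ga_k\ge j-\frac{n-1}2$. By \eqref{half}, $d\ge j+\kappa$.
\end{proof}

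The following fact about totally nonnegative Grassmannians is known. We include a short proof.

\begin{lem} \label{lem:cyc}
Let $w$ be a decomposable $k$-vector in $\mathbb R^n$ with nonnegative coordinates. If $w_I>0$ for all the cyclic intervals $I$, then $w_I>0$ for all $I$.
\end{lem}

\begin{proof}
Suppose the contrary. Among the sets with $w_I=0$, choose $I$ containing a cyclic interval $I'$ of the greatest length. Then $I'\ne I$. Let $i$ be the first element of $I'$, let $i_-$ and $i_+$ be the indices just before and just after $I'$, and let $j\in I\setminus I'$. Write $[s,t]$ for the coordinate with the index set $(I\setminus\{i,j\})\cup\{s,t\}$. The Pl\"ucker relation gives
$$
0=[i,j][i_-,i_+]=[i,i_+][j,i_-]+[i_-,i][i_+,j].
$$
By the choice of $I$, $[i_-,i]>0$, so $[i_+,j]=0$. Thus the coordinate remains zero when $I'$ is moved one step forward. Repeating this, we join $I'$ to another element of $I$, which contradicts maximality.
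\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: sufficiency]
\textsc{Step 1.} Let positive tempered measures $\si_k$ satisfy \eqref{GL}. Put $\tilde M:=M^0$, so that $\nu_k=\si_k-c_k\,dr$ on $(0,\iy)$. For $\varphi\in\mathcal B$, the function $\varphi*\nu_k$ is bounded and square integrable. Taking $\varphi\ge0$ with $\varphi\ge1$ on $[-1,1]$, we see that $\si_k$ is uniformly bounded on unit intervals. By induction, the integrals \eqref{defN} converge, and $N_{j,k}=O((1+\ze)^{j-k})$ on $\Omega_k$. Taking $\int\varphi=1$, we get $\nu_k((0,r])=\int_0^r\varphi*\nu_k\,dt+O(1)=o(r)$. So (A1) holds. Conditions (A2) and \eqref{A3} are trivial for every $a$.

Let first $L=I_n$. Lemma~\ref{lem:key} with $\kappa=0$ and Proposition~\ref{prop:solve} give a potential on each $[0,a]$. It satisfies \eqref{decay} by \eqref{wP}. By Lemma~\ref{lem:uniq}, these potentials are the restrictions of one potential $v$ on the half-line.

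\smallskip

\textsc{Step 2.} Fix $x>0$ and $k$. Let $p^{(0)},\dots,p^{(n-1)}$ be the rows of $C(x,\la)$, and put $p^{(i+n)}:=\la p^{(i)}$. Then $\deg p^{(i)}=i$. Suppose that $w_{k,I}(x,\la_0)=0$ for some $\la_0\in\Omega_k$ and a cyclic interval $I=\{j+1,\dots,j+k\}\bmod n$, $0\le j\le n-1$. Then the value at $\la_0$ of a non-trivial real combination $p$ of $p^{(j)},\dots,p^{(j+k-1)}$ annihilates the subspace represented by $w_k(0,\la_0)$. We have $p\ne0$ and $\deg p\le j+k-1$. Since $C(x,0)$ is upper triangular, $p_1(0)=\dots=p_j(0)=0$. This contradicts Lemma~\ref{lem:key} with $\kappa=k$.

So the cyclic coordinates of $w_k(x,\cdot)$ do not vanish on $\Omega_k$. By \eqref{wP}, $w_{k,I}=w^0_{k,I}(1+o(1))>0$ for all $I$ and large $\la\in\Omega_k$. The subset of $\Omega_k$ where all the coordinates are positive is thus non-empty and open. It is closed in $\Omega_k$ by Lemma~\ref{lem:cyc}. This proves \eqref{pos} for $x>0$, and hence for $x=0$.

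\smallskip

\textsc{Step 3.} Let now $L$ be any totally nonnegative unit lower-triangular matrix. By (T), $LC(x,0)^{-1}=U(x)\Gamma(x)$, where $U$ is upper triangular and $\Gamma$ is unit lower triangular and totally nonnegative. Moreover, $\Gamma\in W^1_{2,loc}[0,\iy)$ and $\Gamma(0)=L$. Put $C^L:=\Gamma CL^{-1}$. Then $C^L(0,\la)=I_n$, and
$$
-(C^L)'(C^L)^{-1}=\Gamma(V+J(\la))\Gamma^{-1}-\Gamma'\Gamma^{-1}=V^L+J(\la),
$$
where $V^L$ is lower triangular and independent of $\la$. Since $C^L(x,0)=U(x)^{-1}$ is upper triangular, $V^L$ is diagonal. It is traceless because $\det C^L=1$. So $V^L$ defines a potential. Finally, $C^LLN_\si=\Gamma CN_\si$ satisfies \eqref{pos} by the Cauchy--Binet formula.
\end{proof}

\section{Inverse problem on a finite interval} \label{sec:fin}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
\textsc{Step 1.} Take $a=1$. Let $\psi_k(\la)$ be the wedge product of the first $k$ columns of $C(1,\la)^{-1}$, and define its coordinates $\tau_k$, $\tau_k^*$ as in Lemma~\ref{lem:Ma}. The zeros of $\tau_k$ are the eigenvalues of $\mathcal L_k$, and $\tau_k>0$ on $\Omega_k\cup\{0\}$. We have $w_k(0,\la)=\psi_k/\tau_k$, $m_k=\tau_k^*/\tau_k$, $M(0)=I_n$, and
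\begin{equation} \label{wfin}
\check w_k(x)=e^{-xs_k}\,\frac{E(x,\ze)e_{I_0}}{E_{I_0,I_0}(0,\ze)},\qquad e_{I_0}:=e_1\wedge\dots\wedge e_k.
\end{equation}
By Lemma~\ref{lem:E}, the denominator tends to $f_{I_0}^2$ as $\la\to\iy$ outside $S_k$. So \eqref{decay} holds, and $M$ determines $v$.

\smallskip

\textsc{Step 2.} We show that $M\in\mathcal M_1$. For $\eta,\de>0$, extend $v$ to $[1,1+\de]$ by the constants $v_j=(j-\frac{n+1}2)\de^{-1}\log\eta$. The matrix $M^{1+\de}$ of Lemma~\ref{lem:Ma} for this extension lies in $\mathcal M_1$. As $\de\to0$, the propagator of \eqref{sys} from $1+\de$ to $1$ tends to a multiple of $\Lambda(\eta)$. So the direction of the corresponding vector $w_k(1,\la)$ tends to that of $(\eta^{h(I)}w^0_{k,I}(0,\la))$. The latter vector tends to $e_{I_0}$ as $\eta\to0$. Applying part~3 of Lemma~\ref{lem:comp} twice, we get $M\in\mathcal M_1$. Since $M(0)=I_n$, we have $M=N_\si$.

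As $\psi_k\ne0$ and $w_k$ is analytic outside $\Delta_k$, all the zeros of $\tau_k$ lie in $\Delta_k\setminus\{0\}$. By Sylvester's identity, a common zero of $\tau_k$ and $\tau_k^*$ would be a zero of $\tau_{k-1}\tau_{k+1}$, which is positive there. So every zero of $\tau_k$ is a pole of $m_k$ of the same order. By \eqref{defN}, these zeros are simple, and $\si_k$ consists of positive masses at the corresponding points.

\smallskip

\textsc{Step 3.} Let $\ze=re^{\ii\pi/n}$, $|\im r|\le1/2$. Only the eigenvalues $b_k$ and $\om^{-1}b_k$ of $B$ contribute to the leading term of $e^{\ze B}$. Lemma~\ref{lem:E} gives
$$
\tau_k=\varpi(r)\bigl(\cos(r\sin\theta_k)+\eps_1(r)\bigr),\qquad \tau_k^*=\varpi(r)\,b_kr\bigl(\cos(r\sin\theta_k+\theta_1)+\eps_2(r)\bigr),
$$
where $\varpi(r):=2f_{I_0}^2e^{b_kr\cos\theta_1}$, and the maxima of $|\eps_1|$, $|\eps_2|$ over the rectangles of that lemma belong to $l_2$. By Rouch\'e's theorem, $\{r_{l,k}\sin\theta_k-\pi(l-\frac12+\de)\}\in l_2$ for some integer $\de$. Hadamard's theorem gives $\tau_k=\tau_k(0)\prod_l(1-\la/t_k(r_{l,k}))$. Since $|\tau_k|\asymp e^{\re s_k}$ on the imaginary axis, Lemma~\ref{lem:prod} shows that $\de=0$.

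The residue of $m_k$ in the variable $r$ at $r_{l,k}$ equals $\be_{l,k}r_{l,k}/n$. By the above formulas and Cauchy's estimate for $\eps_1'$, it also equals $r_{l,k}(1+\eps_{l,k})$ with $\{\eps_{l,k}\}\in l_2$. This proves \eqref{data}. The data determine $M=N_\si$, so the mapping is injective by Step~1.

\smallskip

\textsc{Step 4.} Conversely, let sequences satisfying \eqref{data} be given, and define $\si$ and $M=N_\si$ by them. Let $\tilde M=N_{\tilde\si}$ be the Weyl matrix of the zero potential on $[0,1]$. Its data also satisfy \eqref{data}. So, for $\varphi\in\mathcal B$, we have $|\varphi*\nu_k(r)|\le\sum_l\eps_l(1+|r-\tilde r_{l,k}|)^{-2}$ with $\{\eps_l\}\in l_2$. This gives (A1). Formula \eqref{wfin} with $E=e^{-(1-x)\ze D}$ gives (A2) for $a=1$. Together with Lemma~\ref{lem:col}, it also gives \eqref{A3} for $x<1$. By Lemma~\ref{lem:key}, (D) holds for $0<x<1$.

Let $p\in\mathcal E_1$, $p\ne0$, $p_1(0)=\dots=p_j(0)=0$, and $d:=\deg p\le j\le n-1$. Put $u_k:=pM_k$. We claim that $u_k\equiv0$ for $k\le j$, and for all $k$ if $d<j$. Put $Q_k:=\prod_l(1-\la/t_k(r_{l,k}))$ and $Q_0=Q_n:=1$. Suppose that $k=1$ or $u_{k-1}\equiv0$. By \eqref{dbarM}, $u_k$ vanishes at the zeros of $Q_{k-1}$. So $g_k:=u_kQ_k/Q_{k-1}$ is entire of order at most $1/n$. By \eqref{pM} and Lemmas~\ref{lem:col} and~\ref{lem:prod},
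$$
|g_k(\la)|\le|\la|^{(d-k+1)/n+o(1)},\qquad \la\to\pm\ii\iy.
$$
Since $d-k+1<n$, $g_k$ is constant by (E). If $k\le j$, then $g_k(0)=p_k(0)=0$. If $k>j>d$, then $d-k+1<0$. In both cases $g_k\equiv0$, and the claim follows by induction.

Since $p\ne0$, the claim excludes $d<j$, so (D) holds at $x=1$. Proposition~\ref{prop:solve} gives a potential on $[0,1]$. The claim, applied to the rows of $C(1,\la)$, shows that $C(1,\la)M(\la)$ is upper triangular. Hence $M$ is the Weyl matrix of this potential.
\end{proof}

\section{Examples} \label{sec:ex}

\subsection{Expressions with distribution coefficients}

In \cite{Bond23}, an expression with distribution coefficients of any admissible singularity orders is reduced to a system $\vec y\,'=(F(x)+\la E_{n,1})\vec y$. Put $Z:=S\vec y$ and replace $\la$ by $(-1)^n\la$. The system becomes
\begin{equation} \label{sysZ}
-Z'=(F_0(x)+J(\la))Z.
\end{equation}
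Here $F_0$ is lower triangular and traceless. On bounded intervals, it is integrable and its diagonal is square integrable.

Suppose that the coefficients are real and that property W holds on $[0,\iy)$. This means that, for $\la=0$, the system has a real fundamental matrix whose leading principal minors do not vanish. Write this matrix as $\Gamma(x)U(x)$, where $\Gamma$ is unit lower triangular and $U$ is upper triangular. The substitution $Z=\Gamma Y$ leads to \eqref{sys} with a lower-triangular $V$. Since $U$ solves the new system for $\la=0$, $V$ is diagonal. Its entries are
\begin{equation} \label{vGa}
v_j=(F_0)_{j,j}+\Gamma_{j+1,j}-\Gamma_{j,j-1},\qquad \Gamma_{1,0}=\Gamma_{n+1,n}:=0,
\end{equation}
so they form a potential.

If $F_0\in L_1(0,\iy)$, then by Levinson's theorem \cite{CL55} the solutions $Z=O(e^{-x\re z_k})$, $x\to\iy$, form a $k$-dimensional space $\mathcal W_k(\la)$, which depends analytically on $\la\notin\Delta_k$. The $k$-th Weyl solution of \cite{Yur92,Bond23} is the element of $\mathcal W_k(\la)$ normalized by $k$ conditions at zero.

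\begin{prop} \label{prop:same}
If $F_0\in L_1(0,\iy)$, then the potential \eqref{vGa} has a unique Weyl matrix, and $\Gamma\Phi_k\in\mathcal W_k(\la)$ for $\la\notin\Delta_k$.
\end{prop}

\begin{proof}
We first show that $\Gamma$ is bounded. Let $\Xi$ be the antidiagonal permutation matrix and $X_\pm:=C(x,0)C(x\pm1,0)^{-1}$. Since $F_0$ is integrable,
$$
\Gamma(x)X_\pm\Gamma(x\pm1)^{-1}\Xi\to e^{\pm J(0)}\Xi,\qquad x\to\iy.
$$
The leading principal minors of the limit are non-zero. So, for large $x$, the unit lower-triangular Gauss factor of the left-hand side exists and is bounded. It equals $\Gamma(x)L_\pm$, where $L_\pm$ is the same factor for $X_\pm\Xi$. Hence $L_-^{-1}L_+$ is bounded. The matrices $X_+$ and $SX_-S$ are totally nonnegative. By (T), so are $L_+$, $SL_-S$, and $L_-^{-1}$. Thus $0\le L_+\le L_-^{-1}L_+$ entrywise. So $L_+$ and $\Gamma$ are bounded.

By \eqref{vGa}, $\int_x^{x+1}|v|\,dt$ is bounded, and the Weyl matrix is unique. Fix $\la\in\Omega_k$. By \eqref{harn}, $\min_Iw_{k,I}(x)\ge c|w_k(x)|$. Let $w'$ be the wedge product of a basis of $\Gamma^{-1}\mathcal W_k(\la)$. Since the backward propagator is nonnegative,
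$$
|w'(0)|\le c^{-1}|w_k(0)|\,|w'(x)|/|w_k(x)|.
$$
Therefore $w_k(x)=O(|w'(x)|)=O(e^{-xs_k})$. By Levinson's theorem, only the multiples of $w'$ decay so fast. Thus $w_k$ represents $\Gamma^{-1}\mathcal W_k(\la)$ on $\Omega_k$ and, by analyticity, on $\mathbb C\setminus\Delta_k$.
\end{proof}

\subsection{Analytic coefficients}

\begin{cor}
Any $(n-1)$ finite positive measures on $(0,R_0]$ are the restrictions of spectral measures of an equation \eqref{eqv} with real analytic coefficients on $[0,\iy)$.
\end{cor}

\begin{proof}
Extend the measures by $c_k\,dr$ for $r>R_0$. Then $m_k-m_k^0$ is analytic in $S_k$ for $|\la|>R_0^n$. In Section~\ref{sec:eq}, we can therefore take $\eta_k=0$ and a cut-off function vanishing for $|\la|\le2R_0^n$. Then $T$ has compact support. So $V=V^R$ for large $R$, and $V^R$ is analytic in $x$.
\end{proof}

\subsection{Self-adjoint case and the beam equation}

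Put $v_j^\star:=-v_{n+1-j}$. The expression $\ii^n\ell$ is formally self-adjoint if $v=v^\star$. The transformation
$$
X(\la)\mapsto S\Xi\,\bigl(X((-1)^n\la)^{-1}\bigr)^T\,\Xi S
$$
is multiplicative and preserves both kinds of triangular matrices. It takes the matrix $C$ of $v$ to that of $v^\star$. So, on $[0,1]$, we have $m_k^\star(\la)=m_{n-k}((-1)^n\la)$. By Theorem~\ref{thm:fin}, $v=v^\star$ if and only if $r_{l,k}=r_{l,n-k}$ and $\be_{l,k}=\be_{l,n-k}$ for all $l$ and $k$.

Consider the Euler--Bernoulli equation $(\mathsf a(\xi)u'')''=\la\mathsf b(\xi)u$ on $[0,\xi_1]$ with positive $\mathsf a,\mathsf b\in W_2^1[0,\xi_1]$. Normalize it by $\mathsf a(0)=\mathsf b(0)=1$ and $\int_0^{\xi_1}(\mathsf b/\mathsf a)^{1/4}d\xi=1$. Put $x:=\int_0^\xi(\mathsf b/\mathsf a)^{1/4}$ and $(U_1,\dots,U_4):=(u,-u',\mathsf au'',-(\mathsf au'')')$. Then
$$
-\frac{dU_j}{dx}=h_jU_{j+1},\quad U_5:=\la U_1,\qquad h_1=h_3=(\mathsf a/\mathsf b)^{1/4},\quad h_2=h_1/\mathsf a,\quad h_4=h_1\mathsf b.
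$$
Since $h_1h_2h_3h_4=1$, a positive diagonal substitution turns this system into \eqref{sys} with $v_j-v_{j+1}=d\log h_j/dx$. The condition $h_1=h_3$ is equivalent to $v=v^\star$. We obtain a bijection between the normalized beams and the potentials $v=v^\star$ with $n=4$. The problem $\mathcal L_2$ describes the cantilever, clamped at the left end and free at the right one.

\begin{cor}
The normalized beams are in one-to-one correspondence with the sequences $\{r_{l,k},\be_{l,k}\}_{l\ge1,\,k=1,2}$ satisfying \eqref{data}. In particular, $\{r_l^4\}$ is the spectrum of a normalized cantilever if and only if $0<r_1<r_2<\cdots$ and $\{r_l-\pi(l-1/2)\}\in l_2$.
\end{cor}

Solvability conditions for the beam in terms of other data, which require the total positivity of an infinite matrix, can be found in \cite{Glad05}.

\end{document}
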